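\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[subsection]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\Zt}{\mathbb Z/2}

\title{A short proof of the 2-normal surface theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bachman says that, given two strongly irreducible Heegaard splittings of a triangulated non-Haken 3-manifold, their minimal genus common stabilization can be made almost normal or 2-normal. We give a short proof. Like Bachman, we start from the fact that this surface is critical. We record criticality as a mod 2 cocycle on the disk complex, and pass to the complement of the 1-skeleton by induction on weight. The exceptional pieces are bounded by a single count. The normalization uses neither thin position nor Cerf theory.
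\end{abstract}
\maketitle

\noindent
Keywords: Heegaard Splitting, Stabilization, Normal Surface, Disk Complex.

\section{Introduction.}

Incompressible surfaces can be made normal with respect to any triangulation of an irreducible 3-manifold, by the methods of Kneser \cite{kneser} and Haken \cite{haken}. Rubinstein \cite{rubinstein} and Stocking \cite{stocking} proved that strongly irreducible Heegaard surfaces can be made almost normal. In \cite{twonormal} Bachman took the next step by introducing {\it 2-normal} surfaces. His starting point, and ours, is the following published theorem, which does not involve triangulations. (The word {\it critical} is defined in Section \ref{s:critical}.)

\begin{thm}[{\cite[Theorem 7.1]{crit}}]
\label{t:crit}
If two strongly irreducible Heegaard surfaces in a closed non-Haken 3-manifold are not isotopic, then their minimal genus common stabilization is critical.
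\end{thm}

The body of \cite{twonormal} leads from criticality to a normal form. We replace it with a direct proof of the following.

\medskip
\noindent {\bf Theorem \ref{t:general}} {\it Let $F$ be a closed, connected, separating surface in a closed, orientable, irreducible, triangulated 3-manifold, and suppose $F$ does not lie in a ball. If the disk complex of $F$ is disconnected, or has non-zero first cohomology mod 2, then $F$ is isotopic to an almost normal or 2-normal surface.}
\medskip

The main theorem of \cite{twonormal} is a quick consequence. (We do not treat the other result of that paper, which concerns 2-spheres.)

\medskip
\noindent {\bf Theorem \ref{t:main}} {\it Let $F_0$ and $F_1$ be strongly irreducible Heegaard surfaces in a non-Haken 3-manifold $M$. For every triangulation of $M$, their minimal genus common stabilization is isotopic to an almost normal or 2-normal surface.}
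\medskip

We know of three earlier approaches. The original one minimizes over sequences of generalized Heegaard splittings relative to the 1-skeleton. Johnson \cite{johnson} develops an axiomatic, iterated form of thin position. Bachman's later series \cite{one,two,three} treats surfaces of any topological index, using complexes of surfaces called compressing $n$-sequences. In index two it leaves open one piece that Theorem \ref{t:main} forbids, a 12-gon tubed to itself.

We follow the outline of \cite{bds} and \cite{one}: the disk complex is taken relative to the edges, then relative to the faces, and is then examined in the tetrahedra. Each stage is shortened.

The main saving is in the first. Proposition \ref{p:descent} replaces all of the minimization machinery by an induction on one integer, the weight. It is a cochain version of a descending link argument (compare \cite{bb}, \cite{johnson}). Its moves, which are surgery on inessential loops and pushing out fingers, are those of \cite{bds}. Lemma \ref{l:edge} is a low-dimensional form of Stage 3 of \cite{one}.

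In the second stage we use the family of isotopies from \cite[Theorem 5.1]{crit}. We apply it to three parallel copies of the faces, so that no tangencies have to be analyzed. Parallel copies are used for this purpose in the work of Hatcher and Ivanov on spaces of incompressible surfaces; see \cite{hatcher}.

The tools of the third stage are Bachman's. Cutting along edge disks, sliding them across faces, and the disks we call caps all appear in \cite{three}, and the chord pattern in Case 2 of Lemma \ref{l:count} appears in \cite{two}. We apply them to one set of at most two disks, which has to account for every tube, octagon and 12-gon at once. This gives the list of pieces in \cite{twonormal} with nothing extra.

Beyond elementary cut-and-paste topology and the standard description of normal loops, we quote only Theorem \ref{t:crit} and, for the case $M=S^3$, Waldhausen's theorem.

\tableofcontents

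\subsection{Basic Definitions.}

Throughout, $M$ is a closed, connected, orientable, irreducible 3-manifold. It is {\it non-Haken} if it contains no two-sided incompressible surface of positive genus. (Nothing is lost by assuming orientability: a closed non-orientable 3-manifold has infinite first homology, and so is Haken in the sense of \cite{twonormal}.) We fix a triangulation $T$ of $M$, with $i$-skeleton $T^i$. The tetrahedra need not be embedded.

A Heegaard surface is {\it strongly irreducible} if it has no pair of disjoint compressing disks on opposite sides. A {\it stabilization} adds some number of trivial handles. We allow zero, so the minimal genus common stabilization of two isotopic surfaces is either one of them.

Until Theorem \ref{t:main}, $F$ denotes a closed, connected, separating surface in $M$ that does not lie in a ball. In particular $F$ is not a sphere. We color its sides red and blue.

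A complex is {\it $(-1)$-connected} if it is non-empty, {\it $0$-connected} if it is also connected, and {\it $1$-connected} if it is also simply connected. A {\it cone point} of a flag complex is a vertex adjacent to all others. A complex with a cone point is contractible.

\section{Critical Surfaces}
\label{s:critical}

\subsection{Criticality as a cocycle.}

Two isotopy classes of disks are {\it compatible} if they have disjoint representatives. Each of our complexes of disks is the flag complex whose vertices are isotopy classes and whose edges join distinct compatible classes. The {\it disk complex} $\CC(F)$ is formed in this way from the compressing disks for $F$ of both colors.

Bachman's graph $\Gamma(F)$ has a vertex for each compressing disk, up to isotopies of $M$ that return $F$ to itself. Two vertices, possibly equal, span an edge if they have representatives of opposite colors meeting in at most one point. The surface $F$ is {\it critical} if $\Gamma(F)$ has edges in two different components.

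\begin{lem}
\label{l:cocycle}
If $F$ is critical then $H^1(\CC(F);\Zt)\ne 0$.
\end{lem}

\begin{proof}
Let $(D_0,E_0)$ and $(D_1,E_1)$ represent edges in different components of $\Gamma(F)$, with $D_i$ red and $E_i$ blue. A torus has at most one compressing disk on each side, so $F$ has genus at least two. If $D_i$ meets $E_i$, replace it by the red half of the sphere bounding a neighborhood of $D_i\cup E_i$. So we may assume $D_i\cap E_i=\emptyset$.

For an edge $ab$ of $\CC(F)$, put $\omega(a,b)=1$ if $a$ and $b$ have opposite colors and lie in the component of $\Gamma(F)$ containing $E_1$. Otherwise put $\omega(a,b)=0$. A triangle has either no two-colored edges or two of them, and in the latter case they have the same value. Hence $\omega$ is a cocycle. Outermost arc surgery joins $D_0$ to $D_1$ by a red path, and $E_1$ to $E_0$ by a blue path. These paths close up to a loop on which $\omega$ sums to $1$.
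\end{proof}

\subsection{A lemma on links.}

Let $W$ be a full subcomplex of a flag complex $X$. Say a simplex $\sigma$ of $X$ is {\it outside} $W$ if none of its $|\sigma|$ vertices is in $W$. Let $W_\sigma$ be spanned by the vertices of $W$ adjacent to every vertex of $\sigma$. We allow $\sigma=\emptyset$, for which $W_\sigma=W$. The following is standard; compare \cite[Section 2.1]{hv} and \cite[Section 3]{one}.

\begin{lem}
\label{l:link}
\leavevmode
\begin{enumerate}
\item Let $0\le m\le 2$. If $W_\sigma$ is $1$-connected for all $\sigma$ outside $W$ with $|\sigma|\le m$, then $X$ is $(m-1)$-connected.
\item If $X$ is $1$-connected, and so is $W_\sigma$ for all $\sigma$ outside $W$ with $1\le|\sigma|\le 3$, then $W$ is $1$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear for $m\le 1$. For $m=2$, take a loop of edges. Reroute each edge $\sigma$ outside $W$ through a vertex of $W_\sigma$. Then replace each vertex $v$ outside $W$ by a path in $W_v$. The loop now lies in $W$, where it contracts.

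(2) Let $Y=W\cup X^{(2)}$. A simplex of the barycentric subdivision of $Y$ is a chain of simplices. If it does not lie in $W$, assign to it the complex $W_{\tau\setminus W}$, where $\tau$ is the smallest member of the chain not contained in $W$. Each face of the chain either lies in this complex or is assigned a subcomplex of it. So the identity of $W$ extends, one skeleton at a time, to a retraction of the $1$-connected complex $Y$ onto $W$.
\end{proof}

\section{Relative Disk Complexes}

\subsection{Definitions.}

Let $N$ be a regular neighborhood of $T^1$, made of a ball for each vertex and a cylinder $D^2\times I$ for each edge. The closure $V$ of $M-N$ is a handlebody, which meets each cylinder in the annulus $\partial D^2\times I$.

\begin{dfn}
A {\it position} of $F$ is an embedding $f:F\to M$, isotopic to the inclusion, whose image meets $N$ in disks of the form $D^2\times\{t\}$. The number of these disks is the {\it weight} of $f$.
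\end{dfn}

The colors are carried along by the isotopy. Given $f$, write $S=f(F)\cap V$. A loop on $S$ is {\it trivial} if it bounds a disk in $S$. A compressing disk for $S$ lies in $V$ and has non-trivial boundary, which may be parallel to $\partial S$.

A {\it gap} is the part of an annulus $\partial D^2\times I$ between two consecutive circles of $\partial S$. An {\it edge disk} is a disk $E\subset V$ bounded by an arc $E\cap S$, its {\it trace}, and a vertical arc $E\cap\partial V$ across a gap, its {\it base}. Let $\CC(f)$ be the complex of compressing disks for $S$. Let $\EE(f)\supset\CC(f)$ be the complex of compressing disks and edge disks.

We use three routine facts. The first two hold because $V$ cut along $S$ is irreducible.

\medskip
\noindent {\bf Fact 1.} A compressing disk is determined up to isotopy by its color and the isotopy class of its boundary.

\medskip
\noindent {\bf Fact 2.} Disks with disjoint boundaries can be made disjoint without moving their boundaries.

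\medskip
\noindent {\bf Fact 3.} After repeating some vertices, any path or loop in a complex of disks is represented by actual disks, with consecutive ones disjoint.
\medskip

For Fact 3, choose disjoint representatives for each edge. Two representatives of one vertex differ by an isotopy. Cut this isotopy into steps so short that both ends of a step miss one parallel copy of the disk.

\subsection{Induction on weight.}

In this subsection we identify two positions if they are isotopic through positions with the same set $f^{-1}(N)$. By Fact 1 we may regard vertices of $\CC(f)$ as isotopy classes of colored loops in $F-f^{-1}(N)$, so identified positions have the same complex.

Following \cite{twonormal}, call a vertex {\it opaque} if its loop is essential in $F$, and {\it transparent} otherwise. An opaque vertex determines a vertex of $\CC(F)$, which we denote by the same letter.

Let $a$ be transparent, represented by $D$, and let $d\subset f(F)$ be the disk bounded by $\partial D$. Define $f_a$ by changing $f$ so that it sends $f^{-1}(d)$ to $D$. The sphere $d\cup D$ bounds a ball. This ball misses the rest of $f(F)$, since $F$ does not lie in a ball. So $f_a$ is a position, and it has smaller weight than $f$. By Fact 1 it depends only on $f$ and $a$. If we make the same replacement along a trivial loop, the ball lies in $V$ and the position does not change. Accordingly we put $f_a=f$ when $a$ is trivial.

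Let $b$ be compatible with $a$, and represent it by a disk missing $D$. Either this disk has its boundary in $d$, or it survives the replacement. So the colored loop $b$ is either trivial for $f_a$ or a vertex of $\CC(f_a)$. If $b$ is also transparent then
\begin{equation}
\label{e:commute}
(f_a)_b=(f_b)_a.
\end{equation}
Indeed, the two disks on $f(F)$ are disjoint or nested. In the first case each side of (\ref{e:commute}) replaces both, and in the second each side replaces the larger.

\begin{pro}
\label{p:descent}
If $\CC(f)$ is $1$-connected for every position $f$, then $\CC(F)$ is connected and $H^1(\CC(F);\Zt)=0$.
\end{pro}

\begin{proof}
Let $\omega$ be a mod 2 cocycle on $\CC(F)$. By induction on weight we define $z(f,a)\in\Zt$, for each position $f$ and vertex $a$ of $\CC(f)$, so that
\begin{equation}
\label{e:z}
z(f,a)+z(f,b)=z(f_a,b)+z(f_b,a)+\omega(a,b)
\end{equation}
for all compatible $a$ and $b$. Here a term containing $f_a$ is read as zero when $a$ is opaque. The term $\omega(a,b)$ is zero unless $a$ and $b$ are opaque and distinct in $\CC(F)$. We also put $z(f,a)=0$ for trivial $a$. Then (\ref{e:z}) holds automatically if $a=b$ or if either loop is trivial.

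Suppose $z$ is defined in weights less than that of $f$. The right side of (\ref{e:z}) is then a known 1-cochain on $\CC(f)$. We claim it is a cocycle. Its sum around a triangle $abc$ consists of $\omega(a,b)+\omega(b,c)+\omega(c,a)$ and one contribution from each transparent vertex. By induction, the contribution of a transparent $a$ is
\[z(f_a,b)+z(f_a,c)=z((f_a)_b,c)+z((f_a)_c,b)+\omega(b,c).\]
The terms $z((f_a)_b,c)$ cancel in pairs by (\ref{e:commute}). If all three vertices are opaque, the $\omega$ terms sum to zero. If only $a$ is transparent, $\omega(b,c)$ occurs twice and the other $\omega$ terms vanish. If two or more vertices are transparent, all the $\omega$ terms vanish. This proves the claim. As $\CC(f)$ is $1$-connected, the cocycle is the coboundary of some function $z(f,\cdot)$, and the induction is complete.

Now fix a position $f$ and a loop $a_1,\dots,a_n$ in $\CC(F)$, indexed cyclically. Represent the loop by compressing disks $D_i$ for $f(F)$, with consecutive ones disjoint, which meet $N$ in disks $D^2\times\{t\}$. Join the components of $D_i\cap N$ to $\partial D_i$ by disjoint arcs in $D_i$. Push a thin finger of the surface along each arc and across the cylinder at its end. This gives a position $g_i$, in which what is left of $D_i$ is an opaque vertex representing $a_i$. Each finger is cut off by a transparent disk, namely the piece of $f(F)$ that was pushed, and replacement along this disk removes the finger.

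Since $D_i\cap D_{i+1}=\emptyset$, there is also a position $g'_i$ with the fingers of both disks. For $g=g_i$ or $g'_i$, let $\rho(g)$ be the sum of the values of $z$ met in removing all the fingers, one at a time. By (\ref{e:z}) for two transparent vertices, the order of removal does not matter. Put
\[\zeta_i=z(g_i,a_i)+\rho(g_i).\]
If $b$ cuts off a finger of $D_{i+1}$ then $b$ is compatible with $a_i$, and (\ref{e:z}) reads $z(g,a_i)=z(g,b)+z(g_b,a_i)$. Removing these fingers from $g'_i$ first, we find $\zeta_i=z(g'_i,a_i)+\rho(g'_i)$. In the same way $\zeta_{i+1}=z(g'_i,a_{i+1})+\rho(g'_i)$. Hence
\[\zeta_i+\zeta_{i+1}=z(g'_i,a_i)+z(g'_i,a_{i+1})=\omega(a_i,a_{i+1}).\]
So $\omega$ sums to zero around every loop, and $H^1(\CC(F);\Zt)=0$.

Connectedness is the same argument one degree lower. Let $u$ be a locally constant function on $\CC(F)$. We define $z(f)$ by induction so that $z(f)=u(a)$ for all opaque $a$, and $z(f)=z(f_a)$ for all transparent $a$. Compatible vertices prescribe the same value, by induction and (\ref{e:commute}), and $\CC(f)$ is $0$-connected, so this is possible. Fingers now show that $u(a)=z(f)$ for every vertex $a$ of $\CC(F)$. Hence $u$ is constant.
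\end{proof}

\subsection{Adding edge disks.}

\begin{lem}
\label{l:edge}
Let $f$ have least weight among the positions for which $\CC(f)$ is not $1$-connected. Then $\EE(f)$ is not $1$-connected.
\end{lem}

\begin{proof}
Put $W=\CC(f)$, and let $\sigma$ be a simplex of one, two or three edge disks. By Lemma \ref{l:link}(2) it suffices to show that $W_\sigma$ is $1$-connected.

Isotope the disks so that their traces are disjoint and their bases are straight, though perhaps not vertical. Two straight bases in one gap cross with constant sign. The boundaries of two disks on one side of $S$ have algebraic intersection number zero. So the bases are disjoint, and by Fact 2 we may take the disks to be disjoint.

Let $S'$ be the result of $\partial$-compressing $S$ along them. Then $W_\sigma$ is the complex of compressing disks for $S'$. Suppose a component of $\partial S'$ bounds a disk in $\partial V$ whose interior misses $S'$. Pushed into $V$, this disk is a cone point of $W_\sigma$, unless the component also bounds a disk of $S'$.

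\medskip
\noindent {\bf Case 1.} {\it Two bases lie in the same gap.} They divide it into two rectangles, at least one of which misses the third base, if there is one. This rectangle gives a disk in $\partial V$ as above. So either $W_\sigma$ has a cone point or the two traces are parallel in $S$. In the latter case we can omit one of the two disks without changing $W_\sigma$, and induct on $|\sigma|$.

\medskip
\noindent {\bf Case 2.} {\it The bases lie in different gaps, and some maximal run of consecutive such gaps has length one or three.} The two or four circles along this run merge into one loop. It is null-homologous mod 2 in the annulus, and so bounds a disk as above. The surface $S'$ is connected and has positive genus. Hence $W_\sigma$ has a cone point.

\medskip
\noindent {\bf Case 3.} {\it There are exactly two bases, and they lie in consecutive gaps.} Three circles merge into one essential loop of the annulus. In $M$, each of the two $\partial$-compressions is an isotopy that pushes a band into the cylinder, where it joins two different disks. After straightening the resulting disk we have a position $f'$ of smaller weight. So $W_\sigma\cong\CC(f')$ is $1$-connected.
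\end{proof}

\section{Triangulations}

\subsection{Normal, almost normal and 2-normal surfaces.}

An arc in a face of a tetrahedron is {\it normal} if its ends are on different edges. A loop on the boundary of the tetrahedron is {\it normal} if it consists of normal arcs, and its {\it length} is their number. A properly embedded disk with normal boundary is a {\it normal disk} if this length is $3$ or $4$, an {\it octagon} if it is $8$, and a {\it 12-gon} if it is $12$.

All tubes are unknotted. A tube between two different disks runs parallel to an arc on the boundary of the tetrahedron, and a tube from a disk to itself is a trivial handle.

A surface is {\it normal} if it meets the tetrahedra in normal disks. It is {\it almost normal} if it does so apart from one octagon, or one tube between two normal disks. As in \cite{twonormal}, it is {\it 2-normal} if it does so apart from exactly one of the following:
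\begin{enumerate}
\item two octagons, lying in different tetrahedra;
\item two tubes, joining two different pairs of normal disks (the pairs may share a disk);
\item one octagon and one tube, which joins two normal disks, the octagon to a normal disk, or the octagon to itself;
\item one 12-gon.
\end{enumerate}

\subsection{Intersection with the 2-skeleton.}

Fix a position $f$. Let $\Phi_t$, $t\in[0,1]$, be disjoint parallel copies of the system of disks $T^2\cap V$, each meeting the annuli in vertical arcs.

\begin{dfn}
A {\it face system} is a union $G$ of disjoint, properly embedded disks in $V$, transverse to $S$, such that $\partial G=\partial\Phi_t$ for some $t$ and no loop of $G\cap S$ is trivial in $S$.
\end{dfn}

If $G$ is a disjoint union of face systems, let $\EE(f,G)$ be the complex of compressing disks and edge disks that miss $G$, up to isotopies that miss $G$. Facts 1--3 hold for these disks too.

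\begin{lem}
\label{l:faces}
Suppose $\EE(f)$ is not $1$-connected. Then for some $k\in\{1,2,3\}$ there is a disjoint union $G$ of $k$ face systems such that $\EE(f,G)$ is not $(2-k)$-connected. Moreover, $G\cap S$ consists of normal arcs.
\end{lem}

\begin{proof}
Assume there is no such $G$. Represent a loop in $\EE(f)$ by disks $D_1,\dots,D_n$, $n\ge 3$, as in Fact 3. We will contract this loop.

Mark an interior point of each $D_i$. Choose three of the copies $\Phi_t$ that miss the marked points and the bases, and call them $\Phi^0,\Phi^1,\Phi^2$. Let $h^i_s$, $s\in[0,1]$, be an isotopy of $V$, fixed on $\partial V$, which shrinks $D_i$ until it misses all three copies. (An edge disk shrinks toward its base, and a compressing disk toward its marked point.) Take its support so close to $D_i$ that consecutive supports are disjoint.

Let $Z$ be the cone on an $n$-gon with vertices $y_i$. Write its points as $x=sy_i+s'y_{i+1}$, where $s,s'\ge0$ and $s+s'\le1$, and put
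\[h_x=h^i_{\min(1,3s)}\circ h^{i+1}_{\min(1,3s')}.\]
Triangulate $Z$ finely, subdivide barycentrically, and let $j(x)\in\{0,1,2\}$ be the dimension of the simplex with barycenter $x$. For each vertex $x$ put $G_x=h_x^{-1}(\Phi^{j(x)})$. Adjacent vertices have different values of $j$. So by uniform continuity:
\begin{enumerate}
\item[(a)] $G_x\cap G_{x'}=\emptyset$ when $x$ and $x'$ are adjacent.
\end{enumerate}
By construction we also have:
\begin{enumerate}
\item[(b)] $G_x\cap D_i=\emptyset$ when the coefficient of $y_i$ in $x$ is at least $1/3$.
\end{enumerate}

Perturb each $G_x$ to be transverse to $S$. If there are trivial loops of intersection, choose one, over all $x$, that bounds a minimal disk $d\subset S$. Say $\partial d\subset G_x$. Then the interior of $d$ misses $G_x$, and $d$ misses every $G_{x'}$ and $D_i$ that misses $G_x$. Replace the subdisk of $G_x$ bounded by $\partial d$ with a copy of $d$ pushed off $S$. This preserves (a) and (b) and reduces the number of loops. So we may assume each $G_x$ is a face system.

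We now use our assumption for $k=3$, $2$ and $1$ in turn. To each triangle of $Z$ assign a disk missing its three face systems. To the outer side of each boundary edge assign the disk $D_i$ for a nearest $y_i$; by (b) it misses both face systems of that edge. Next, join the disks on the two sides of each edge by a path of disks missing its two face systems. Around a vertex $x$ these paths form a loop of disks missing $G_x$. (If $x\in\partial Z$, we may need one edge $D_iD_{i+1}$ to close it.) This loop contracts in $\EE(f,G_x)$, and hence in $\EE(f)$. Together these contractions fill the original loop.

The same construction on the cone over two points joins any two vertices of $\EE(f)$ by a path. Finally, removing trivial loops from $\Phi_0$ gives a face system, and so a vertex of $\EE(f)$. Thus $\EE(f)$ is $1$-connected, a contradiction.

For the last assertion, an innermost loop of $G\cap S$ on $G$ would bound a compressing disk in $G$. If there are no loops, an outermost non-normal arc would cut off an edge disk. Either disk, pushed off $G$, would be a cone point of $\EE(f,G)$.
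\end{proof}

\subsection{Intersection with the 3-skeleton.}

Fix $f$, $k$ and $G$ as in Lemma \ref{l:faces}, and put $m=3-k$. Thus $m\le2$, and $\EE(f,G)$ is not $(m-1)$-connected.

Since $V$ is irreducible, after an isotopy of $V$ fixing $\partial V$ we may assume that $G$ is a union of $k$ copies $\Phi_t$. It cuts $V$ into balls, which we call {\it cells}. These are the truncated tetrahedra and, if $k>1$, prisms between parallel faces. Let $P$ be $S$ cut along $G$. Every component of $P$ has boundary. Since $G\cap S$ has no loops, an essential loop of $P$ is non-trivial in $S$.

We keep the words {\it vertex} and {\it edge} for the disks and strips in which a cell meets $N$. We speak of the arcs of $\partial P$ across an edge as {\it points}. A {\it segment} is the part of an edge between consecutive points, and an edge disk is {\it on} the segment containing its base. All of these are taken in one cell at a time.

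Normal arcs in a face are determined by their endpoints. So in a prism each loop of $\partial P$ is formed from a normal arc and its parallel copy, and meets each edge at most once.

In a tetrahedron we use the standard description of normal loops (see \cite{thompson} or \cite[Section 4]{three}). There are loops of length $3$ around the vertices. The remaining loops are parallel, with two vertices on each side. Call them {\it long} if their length exceeds $4$. Each long loop meets all six edges, and only long loops meet an edge twice. Together the long loops meet the edges of the three opposite pairs $p$, $q$ and $p+q$ times each, where $1\le p\le q$. The two edges met $p+q$ times are {\it heavy}, and the other four are {\it light}. Each arc of a long loop joins a heavy edge to a light one.

A vertex of a tetrahedron with long loops is {\it clean} if every loop around it bounds a disk of $P$. Let $X$ be the full subcomplex of $\EE(f,G)$ obtained by deleting all disks on light edges that have a clean endpoint.

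\begin{lem}
\label{l:slide}
$X$ is not $(m-1)$-connected.
\end{lem}

\begin{proof}
It suffices to homotope any vertex or loop of $\EE(f,G)$ into $X$. Represent it by disks as in Fact 3. Suppose some of them are on a light edge $xy$, where $x$ is clean, and let $yy'$ be the heavy edge at $y$. No trace ends on a loop around $x$. All the other points of $xy$ are joined to $yy'$ by parallel arcs in the face $xyy'$.

Among our disks on $xy$, let $E$ be one whose base is nearest this face. Extend a parallel copy of $E$ across the rectangle between the two arcs leaving its segment, and push it off the face. The result is an edge disk on $yy'$, which misses $E$ and the neighbors of $E$ in the loop. Replace $E$ by this disk and repeat.
\end{proof}

\begin{lem}
\label{l:cut}
Let $A$ be a set of pairwise compatible edge disks in $X$ whose traces are parallel into $\partial P$. Then there is a set $\sigma$ of at most $m$ disjoint edge disks in $X$ such that
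\begin{enumerate}
\item each member of $A$ is incompatible with some member of $\sigma$, and
\item the traces of $\sigma$ cut $P$ into disks.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W\subset X$ be spanned by $A$ and all the compressing disks. By Lemmas \ref{l:link}(1) and \ref{l:slide} there is a $\sigma$ outside $W$, with $|\sigma|\le m$, such that $W_\sigma$ has no cone point. Each member of $A$ is a cone point of $W$, so none lies in $W_\sigma$. This proves (1).

It follows that $W_\sigma$ is the complex of compressing disks for the surface $P'$ obtained by $\partial$-compressing $P$ along $\sigma$. Suppose $P'$ has components other than disks. Among their boundary loops choose one that is innermost on the boundary of a cell. Push the disk it bounds there into the cell, past any disk components of $P'$. We obtain a compressing disk with boundary parallel to $\partial P'$. This is a cone point of $W_\sigma$, a contradiction.
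\end{proof}

We need one construction in order to choose $A$. Let $x$ be a clean vertex of a tetrahedron with heavy edges $xx'$ and $yy'$. Let $r$ be the point of a long loop on $xx'$ that is nearest $x$. Let $t_x$ be the segment from $r$ to the next point toward $x'$. Both ends of $t_x$ are on long loops.

Follow the loop from $r$ in both directions. We cross $xy$ and $xy'$, and arrive at consecutive points of $yy'$. This path of four arcs, together with the segment between its ends, encloses $x$, the loops around $x$, and no other part of $\partial P$. Push the enclosed disk into the tetrahedron, past the triangles at $x$. We obtain an edge disk $C_x$ on $yy'$, the {\it cap} at $x$, whose trace is parallel to the path.

No disk of $X$ is on $xy$ or $xy'$, and the base of $C_x$ can be taken as close as we like to the face $xyy'$. Hence:

\medskip
\noindent {\bf Fact 4.} $C_x$ is compatible with every disk of $X$ that is not on $t_x$.
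\medskip

The number of points of long loops on $xx'$ between $x$ and the segment of $C_y$ equals their number on $xy$. So by Fact 4, the caps at two vertices are compatible unless the edge between those vertices meets the long loops exactly once.

\begin{lem}
\label{l:count}
There is a set $\sigma$ of at most $m$ disjoint edge disks, whose traces cut $P$ into disks, with the following property. Each tetrahedron $\Delta$ has at most one long loop, and if it has one then either
\begin{enumerate}
\item the loop has length $8$, and some trace of $\sigma$ has both ends on it; or
\item the loop has length $12$, two traces of $\sigma$ have both ends on it, and $P\cap\Delta$ consists of disks.
\end{enumerate}
\end{lem}

\begin{proof}
In each tetrahedron $\Delta$ with long loops we choose a set of disks, as specified in the three cases below. Let $A$ be the union of these sets, and let $\sigma$ be given by Lemma \ref{l:cut}. Recall that $|\sigma|\le 2$.

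If a vertex $x$ of $\Delta$ is not clean, then some trace of $\sigma$ ends on a loop around $x$, by Lemma \ref{l:cut}(2). If $C_x\in A$, then some disk of $\sigma$ is on $t_x$, by Lemma \ref{l:cut}(1) and Fact 4. In either event we say that $x$ {\it claims} this disk of $\sigma$. Every edge meets a long loop. So different vertices claim different disks, with the single exception that $t_x=t_{x'}$ when $p=q=1$.

\medskip
\noindent {\bf Case 1.} $p\ge2$. Choose the caps at all clean vertices. The four vertices then claim four different disks, which is impossible.

\medskip
In the remaining cases $p=1$, so there is a single long loop. Its length is $4(q+1)$.

\medskip
\noindent {\bf Case 2.} {\it $p=1$, and $P\cap\Delta$ consists of disks.} Label the vertices so that $xx'$ and $yy'$ are heavy and $xy$ meets the long loop once. Let $u_0,\dots,u_q$ be the points of this loop in order from $x$ to $x'$, and $v_0,\dots,v_q$ its points from $y$ to $y'$. Across the light edges, the loop joins $u_0$ to $v_0$, $u_q$ to $v_q$, $u_{i-1}$ to $v_i$, and $v_{i-1}$ to $u_i$. So we can draw the disk it bounds as a round disk, with $u_i$ and $v_i$ facing each other at height $i$.

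Since $P\cap\Delta$ consists of disks, each of the segments $u_{i-1}u_i$ and $v_{i-1}v_i$ carries an edge disk, whose trace is the corresponding chord. All vertices are clean, so no other segment of $\Delta$ carries a disk of $X$. Disks whose chords do not cross are compatible; if the chords share an end, we separate them by sliding the two bases across the edge. The only chord crossing $v_{i-1}v_i$ is $u_{i-1}u_i$.

Choose the disks on $v_{i-1}v_i$ for $1\le i\le q$. Then $\sigma$ has a disk on each of the $q$ segments $u_{i-1}u_i$. Hence $q\le2$, and (1) or (2) holds.

\medskip
\noindent {\bf Case 3.} {\it $p=1$, and $P\cap\Delta$ has a component that is not a disk.} Pick one side of the long loop in $\partial\Delta$. If some vertex is not clean, pick it so that the other side contains such a vertex. Choose the caps at the clean vertices on the side picked. They are compatible, since the edge joining two vertices on one side meets the loop an even number of times. Both vertices on this side now claim disks.

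Suppose $q=1$. If neither of these two vertices is clean, then three vertices are not clean, and they claim three different disks. So one of the two is clean, and the disk it claims gives (1).

Suppose $q\ge2$. The two vertices claim different disks, so no third vertex claims one. Hence all four vertices are clean. The component that is not a disk is therefore bounded by the long loop alone, and has positive genus. Now $t_x$ is separated from $x$ by the long loop, so the two bases of $\sigma$ lie on the same side of it. Their endpoints are thus unlinked on the loop. But if two arcs with unlinked endpoints cut an orientable surface with one boundary component into disks, the surface is planar. This is a contradiction.
\end{proof}

\begin{pro}
\label{p:classify}
If $\EE(f)$ is not $1$-connected for some position $f$, then $F$ is isotopic to a normal, almost normal or 2-normal surface.
\end{pro}

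\begin{proof}
Take $G$ and $P$ as above, and $\sigma$ as in Lemma \ref{l:count}.

Suppose first that a component of $P$ has positive genus. Then $|\sigma|=m=2$, so $k=1$. The component is a once-punctured torus containing both traces, and all other components are disks. Its boundary meets an edge twice, and so is long. By Lemma \ref{l:count} this loop has length $8$, and it is the only long loop in any tetrahedron.

The endpoints of the two traces are linked, so the bases lie on opposite sides of the loop. Each base cuts off a subdisk of its side. Add this subdisk to the edge disk and push it into the tetrahedron, past the triangles. We obtain two compressing disks of opposite colors. Their boundaries form a basis for the homology of the punctured torus, and so can be made to meet once. Thus the component is an octagon with a trivial handle, and the surface is 2-normal.

Now suppose that $P$ is planar. Let $\sigma'$ be a minimal subset of $\sigma$ whose traces cut $P$ into disks. Its traces join the loops of $\partial P$ in the pattern of a forest. In a collar of the boundary of each cell, $P$ is swept out by band moves on $\partial P$ along the bases of $\sigma'$. In the remaining ball it is a union of disks. So $P$ is determined up to isotopy by $\partial P$ and these bases.

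The same description fits the surface obtained by spanning $\partial P$ with disjoint disks and adding a tube along each base of $\sigma'$. Hence $P$ is isotopic to that surface. Each tube joins two different disks, and no two tubes join the same pair. The traces in (1) and (2) of Lemma \ref{l:count} have both ends on one loop, so they do not belong to $\sigma'$. Therefore
\[\#\{\text{tubes}\}+\#\{\text{octagons}\}+2\,\#\{\text{12-gons}\}\ \le\ |\sigma|\ \le\ 3-k.\]
No tetrahedron contains two octagons, so for $k=1$ this is the assertion.

If $k>1$ there is at most one tube or octagon, and no 12-gon. Erase all but one copy of the faces, absorbing each prism into a tetrahedron. The disks in a prism merely extend those in the tetrahedron. A tube in a prism becomes a tube, parallel to an edge, between two normal disks. So the surface is normal or almost normal.
\end{proof}

\section{The existence of 2-normal surfaces.}

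\subsection{Proofs of the theorems.}

\begin{thm}
\label{t:general}
Let $F$ be a closed, connected, separating surface in a closed, orientable, irreducible, triangulated 3-manifold, and suppose $F$ does not lie in a ball. If the disk complex of $F$ is disconnected, or has non-zero first cohomology mod 2, then $F$ is isotopic to an almost normal or 2-normal surface.
\end{thm}

\begin{proof}
By Proposition \ref{p:descent} some $\CC(f)$ is not $1$-connected, and by Lemma \ref{l:edge} the same is true of some $\EE(f)$. Proposition \ref{p:classify} then makes $F$ normal, almost normal or 2-normal.

If it is normal, choose an edge that it meets and a small vertex-linking sphere at one end of that edge. Tube the sphere along the edge to the first point of $F$. The result is almost normal. It is isotopic to $F$ because the sphere bounds a ball that misses $F$.
\end{proof}

\begin{thm}
\label{t:main}
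Let $F_0$ and $F_1$ be strongly irreducible Heegaard surfaces in a non-Haken 3-manifold $M$. For every triangulation of $M$, their minimal genus common stabilization is isotopic to an almost normal or 2-normal surface.
\end{thm}

\begin{proof}
Call the stabilization $F$, and suppose first that $M\ne S^3$. Then $F$ does not lie in a ball. (Otherwise the complement of that ball would lie in a handlebody, and would be a ball as well.) If $F_0$ and $F_1$ are isotopic then $F$ is strongly irreducible, so $\CC(F)$ is disconnected. If they are not, then $H^1(\CC(F);\Zt)\ne0$ by Theorem \ref{t:crit} and Lemma \ref{l:cocycle}. In either case Theorem \ref{t:general} applies.

By Waldhausen's theorem \cite{waldhausen}, $S^3$ has exactly one Heegaard surface of each genus, up to isotopy. Those of genus at least two are not strongly irreducible. So if $M=S^3$ then $F$ is the sphere or the Heegaard torus.

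Take two parallel copies of a vertex link. One tube between parallel triangles gives an almost normal sphere. A second tube, between a different pair of parallel triangles, gives a 2-normal torus. On one side of this torus is a thickened annulus, and on the other are two balls joined by two 1-handles. It is therefore the Heegaard torus.
\end{proof}

\end{document}
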